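\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[paper=a4paper,text={145mm,220mm},centering]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{abcthm}{Theorem}
\renewcommand{\theabcthm}{\Alph{abcthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tZ}{\widetilde{\mathbb{Z}}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Dodd}{\mathcal{D}_{\mathrm{odd}}}
\newcommand{\Dsq}{\mathcal{D}_{\square}}
\newcommand{\hDsq}{\widehat{\mathcal{D}}_{\square}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cY}{\mathcal{Y}}
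\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\BB}{\mathsf{B}}
\newcommand{\MM}{\mathsf{M}}
\newcommand{\NN}{\mathsf{N}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\RP}{\mathbb{RP}^{\infty}}
\newcommand{\ty}[1]{\mathbf{#1}}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title{A stable splitting for finite-rank Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We split the suspension spectrum of the classifying space of any finitely generated Coxeter group, naturally in the Coxeter diagram. This decomposes every generalised homology of the group in every degree. At the prime $2$ there is one summand for each conjugacy class of involutions. At each prime $p$ the summands are retracts of explicit Thom spectra, and they equal these Thom spectra when the diagram contains no $\ty A_{p^2-1}$. We deduce closed formulas for the fourth integral homology and the third stable homotopy group, and correct an extension in Boyd's formula for the third homology.
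\end{abstract}

\maketitle

\section{Introduction}

Let $(W,S)$ be a Coxeter system of finite rank, with labels $m(s,t)$ and Coxeter diagram $\D_W$. Let $\cS$ be the poset of subsets $T\subseteq S$ which generate a finite subgroup $W_T$. We write $\Z_n$ for $\Z/n\Z$ and $\Sym_n$ for the symmetric group. All subdiagrams are full.

Howlett \cite{Howlett} computed $H_2(W;\Z)$. Boyd \cite{Boyd} expressed $H_2(W;\Z)$ and $H_3(W;\Z)$ through the homology of diagrams derived from $\D_W$, by examining the differentials and extensions of the isotropy spectral sequence one at a time. In higher degrees one has the free resolution of De Concini and Salvetti \cite{DCS} and the vanishing theorem of Akita \cite{Akita}.

Theorem \ref{thm:A} below shows that a decomposition of this kind is already present in the suspension spectrum of $BW$. It therefore holds in all degrees and for all generalised homology theories. Theorem \ref{thm:B} describes the summands, and Theorem \ref{thm:C} evaluates them in low degrees.

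Stable splittings were previously known for particular families. For symmetric groups they go back to Kahn and Priddy \cite{KP}, following homological results of Nakaoka and Dold \cite{Dold}; see also \cite{MP2,Schwede}. Dihedral $2$-groups were treated by Mitchell and Priddy \cite{MP1}. Right-angled groups are covered by the splitting of polyhedral products due to Bahri, Bendersky, Cohen and Gitler \cite{BBCG}. The indexing by involutions which appears below also occurs in Serre's description of the cohomological invariants of Weyl groups \cite{Serre}.

\subsection{The splitting}

A \emph{finite parabolic subgroup} $P$ is a conjugate of some $W_T$ with $T\in\cS$. Its roots span a subspace $V_P$ of the geometric representation, whose dimension is the \emph{rank} of $P$.

\begin{defn}\label{def:main}
Fix a prime $p$. We call $P$ \emph{$p$-elliptic} if some $g\in P$ with $g^p=1$ fixes no non-zero vector of $V_P$. For $T\in\cS$, the $p$-elliptic subgroups of $W_T$ of largest rank are conjugate (Lemma \ref{lem:elliptic}). Let $d(T)$ be their rank and $c(T)$ their conjugacy class in $W$. Given a conjugacy class $c$ of $p$-elliptic subgroups of rank $k$, put
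\[
\cS_k=\{T\in\cS\mid d(T)=k\},\qquad \cS_c=\{T\in\cS\mid c(T)=c\},
\]
and let $X_{p,c}$ be the $p$-localised suspension spectrum of the homotopy cofibre of
\[
\hocolim_{d(T)<k}BW_T\longrightarrow \hocolim_{d(T)<k\text{ or }T\in\cS_c}BW_T .
\]
\end{defn}

For $p=2$, the non-trivial classes $c$ correspond to the conjugacy classes of involutions in $W$ \cite{Richardson}, and $c(T)$ corresponds to the class of the longest element of $W_T$.

\begin{abcthm}\label{thm:A}
For every Coxeter system $(W,S)$ of finite rank there is a natural equivalence of spectra
\[
\Sigma^\infty BW\simeq\bigvee_{p}\ \bigvee_{c}X_{p,c},
\]
where $c$ runs over the conjugacy classes of non-trivial $p$-elliptic subgroups. Hence $\widetilde h_n(BW)\cong\bigoplus_{p,c}h_n(X_{p,c})$ for every homology theory $h$ and every $n$. Moreover the $p$-local isotropy spectral sequence of the Davis complex is the direct sum, over all classes $c$ of $p$-elliptic subgroups, of spectral sequences
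\[
E^1_{i,j}=\bigoplus_{T\in\cS_c,\ |T|=i}H_j(W_T;\Z_T)_{(p)}\Longrightarrow H_{i+j}(X_{p,c}),
\]
where $\Z_T$ is the sign module.
\end{abcthm}

The wedge is finite. Naturality refers to \emph{full inclusions}, that is, label-preserving injections of generating sets.

\subsection{The summands}

Let $P^\perp$ be the subgroup generated by the reflections whose roots are orthogonal to $V_P$. It is normal in the normaliser $N(P)$, and $G_P=N(P)/P^\perp$ acts on $V_P$. If $c$ is the class of $P$, let $M_{p,c}$ be the $p$-localised Thom spectrum of the resulting vector bundle over $BG_P$.

\begin{abcthm}\label{thm:B}
Let $c$ be a class of $p$-elliptic subgroups of rank $k>0$. Then $M_{p,c}\simeq X_{p,c}\vee R_{p,c}$, where
\begin{enumerate}
\item $R_{p,c}$ is $(k+1)$-connected;
\item $R_{p,c}\simeq 0$ if no $T\in\cS_c$ has a subdiagram of type $\ty A_{p^2-1}$;
\item $R_{p,c}$ is always acyclic for complex $K$-theory.
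\end{enumerate}
\end{abcthm}

So $\Sigma^\infty BW$ is always $K$-equivalent to $\bigvee M_{p,c}$, and it is equivalent to this wedge if $\D_W$ contains no $\ty A_3$. The last condition is also necessary, by Lemma \ref{lem:R}.

\subsection{Third and fourth homology}

The first four complexes below are adapted from \cite{Boyd}. Here $p=2$. Then $d(T)$ is additive over the components of $T$. It equals $\lceil n/2\rceil$ for $\ty A_n$, $n-1$ for $\ty D_n$ with $n$ odd, $4$ for $\ty E_6$, $1$ for $\ty I_2(m)$ with $m$ odd, and the rank in all other irreducible cases.

\begin{defn}\label{def:diagrams}
We associate the following complexes and posets to $\D_W$.
\begin{itemize}
\item $\Dodd$ is the graph on $S$ whose edges are the pairs with $m(s,t)$ odd.
\item $\D_{\ty A_2}$ has a vertex, an edge and a triangle for each subset of $S$ of type $\ty A_2$, $\ty A_3$ and $\ty D_4$ respectively. Incidence is given by inclusion.
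\item $\D_{\ty A_3}$ has a vertex for each subset of type $\ty A_3$ and an edge for each subset of type $\ty A_4$.
\item $\Dsq$ is the square complex of unordered pairs of disjoint cells of $\Dodd$ such that all labels between the two cells equal $2$.
\item $\hDsq$ is obtained from the corresponding complex of ordered pairs. For each subdiagram $s-t-u$ of type $\ty A_3$ add an edge from $(s,u)$ to $(u,s)$. For each subdiagram $s-t-u-v$ of type $\ty A_4$ fill in the resulting hexagon $(s,u)$, $(s,v)$, $(t,v)$, $(v,t)$, $(v,s)$, $(u,s)$.
\item $\cS_3'$ consists of the $T\in\cS_3$ which contain an $\ty A_3$.
\item $\cS_3^*$ consists of the pairs $(T,C)$, ordered by inclusion, where $T\in\cS_3$ and $C$ is a component of the subgraph of $\Dodd$ spanned by $T$.
\end{itemize}
Let $b_i$ denote mod $2$ Betti numbers, let $e$ be the number of edges of $\D_W$ with finite even label, and put
\[
\varepsilon=2b_0(\Dsq)-b_0(\hDsq),\qquad
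\nu=b_0(\D_{\ty A_3})+2b_1(\Dsq)-b_1(\hDsq)-\varepsilon .
\]
\end{defn}

\begin{abcthm}\label{thm:C}
For every Coxeter system $(W,S)$ of finite rank,
\begin{align*}
H_3(W;\Z)&\cong \Z_2^{x}\oplus\Z_4^{\varepsilon}\oplus H_0(\D_{\ty A_2};\Z_3)\oplus\bigoplus_{3<m(s,t)<\infty}\Z_{m(s,t)},\\
H_4(W;\Z)&\cong \Z_2^{y}\oplus\Z_4^{\nu}\oplus H_1(\D_{\ty A_2};\Z_3),\\
\pi_3(\Sigma^\infty BW)&\cong \Z_2^{z}\oplus\Z_4^{b_0(\Dsq)-\varepsilon}\oplus\Z_8^{b_0(\Dodd)+\varepsilon}\oplus H_0(\D_{\ty A_2};\Z_3)\oplus\bigoplus_{3<m(s,t)<\infty}\Z_{m'(s,t)}.
\end{align*}
The sums are over unordered pairs, $m'=m$ for $m$ odd, $m'=2m$ for $m$ even, and
\begin{align*}
x&=b_0(\Dodd)+b_0(\Dsq)+b_1(\Dsq)+b_0(\D_{\ty A_3})-2\varepsilon+b_0(\cS_3),\\
y&=b_1(\Dodd)+2e+b_0(\hDsq)+b_1(\Dsq)+b_2(\Dsq)+b_1(\D_{\ty A_3})-2\nu\\
&\qquad+b_0(\cS_3^*)+b_0(\cS_3')+b_1(\cS_3)-b_0(\cS_3)+b_0(\cS_4),\\
z&=b_1(\Dodd)+b_1(\Dsq)+b_0(\D_{\ty A_3})-\varepsilon+b_0(\cS_3).
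\end{align*}
\end{abcthm}

The third group is also the reduced spin bordism group $\widetilde\Omega^{\mathrm{Spin}}_3(BW)$, since the unit map of $M\mathrm{Spin}$ is $3$-connected. The first formula corrects \cite[Theorem B]{Boyd}, in which the term $H_1(\Dsq;\Z_2)$ always splits off. This can fail when a loop in $\Dsq$ exchanges two commuting generators; see Example \ref{ex:pentagon}.

\subsection{Outline of proof}

We filter $BW$ by $d(T)$ and split the filtration one step at a time. As in the case of symmetric groups \cite{Dold,KP}, the splitting map begins with a transfer and later forgets a commuting factor. The transfer goes from $BW$ to the Thom spectra of $V_P$ over $BN(P)$, for $P$ of rank $k$. The inductive hypothesis, applied to the Coxeter group $P$ together with its diagram automorphisms, lets us pass from this Thom spectrum back to $BN(P)$. Forgetting $P^\perp$ then takes us into the $k$th stage of the filtration. On each cell of the Davis complex with $d(T)=k$, the composite has degree equal to the number of subgroups $P$ stabilising that cell. Springer's theory of eigenspaces shows that this number is prime to $p$.

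\subsection{Organisation of paper}

Section \ref{sec:cox} collects what we need about elliptic subgroups and their normalisers. Sections \ref{sec:split}, \ref{sec:thom} and \ref{sec:low} prove Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C} respectively. Appendix \ref{app} lists the fourth homology of the finite irreducible groups.

\section{Coxeter groups}\label{sec:cox}

The prime $p$ is fixed until Section \ref{sec:low}, and we drop it from the notation. General references are \cite{Davis,Humphreys}.

\subsection{Roots and the Davis complex}

Let $V$ be the geometric representation, $\Phi$ the set of roots and $\Phi^+$ the set of positive roots. For a finite parabolic subgroup $P$, let $\Phi_P$ be its set of roots and $\Phi_P^\perp$ the set of roots orthogonal to $V_P$. The positive system $\Phi_P\cap\Phi^+$ determines a Coxeter system $(P,S_P)$. The group $P^\perp$ has root system $\Phi_P^\perp$, commutes with $P$ and acts trivially on $V_P$.

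We use three standard facts. A parabolic subgroup of $W$ contained in $W_T$ is parabolic in $W_T$. The group $W_T$ permutes the positive roots which are not roots of $W_T$. If $W$ is finite and $g\in W$, then the pointwise stabiliser of $V^g$ is a parabolic subgroup $P(g)$ with $V_{P(g)}=(g-1)V$.

The \emph{Davis complex} $\Delta$ is the realisation of the poset of cosets $wW_T$ with $T\in\cS$. We call $T$ the \emph{type} of the coset. This complex is CAT(0) \cite[Chapter 12]{Davis}, so $\Delta$ and its fixed sets $\Delta^P$ are contractible. Taking homotopy orbits gives $BW\simeq\Delta_{hW}\simeq\hocolim_{\cS}BW_T$. If $W$ is finite, the cosets correspond to the faces of the reflection arrangement in $V$. Then $\Delta$ is identified with the unit ball of $V$, and $\partial\Delta$ is spanned by the cosets of type $T\neq S$.

Suppose that $\mathcal I\subseteq\cS$ is closed under subsets and that $T$ is maximal in $\mathcal I$. For any diagram $A$ of spaces or spectra, $\hocolim_{\mathcal I}A$ is the homotopy pushout of
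\begin{equation}\label{eq:pushout}
\hocolim_{\mathcal I\setminus\{T\}}A\longleftarrow\hocolim_{U\subsetneq T}A(U)\longrightarrow A(T).
\end{equation}

\subsection{Elliptic subgroups}

In this subsection $W$ is finite, so its $p$-elliptic subgroups are the $P(g)$ with $g^p=1$. We call those of rank $d(S)$ \emph{maximal}. Let $\zeta$ be a primitive $p$th root of unity, and let $V(g)\subseteq V\otimes\mathbb C$ be the $\zeta$-eigenspace of $g\in W$.

\begin{thm}[{Springer \cite[Theorems 3.4 and 4.2]{Springer}, Lehrer--Springer \cite{LS}}]\label{thm:springer}
The maximal members of $\{V(g)\mid g\in W\}$ are permuted transitively by $W$. Any $V(g)$ which lies in no reflecting hyperplane is maximal. The stabiliser of a maximal member $E$ induces on $E$ a group whose order is the product of those degrees of $W$ which are divisible by $p$.
\end{thm}

\begin{lem}\label{lem:elliptic}
Let $W$ be finite and let $P$ be $p$-elliptic.
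\begin{enumerate}
\item[(a)] The maximal $p$-elliptic subgroups are conjugate, and their number is prime to $p$.
\item[(b)] If $P^\perp=1$ then $P$ is maximal.
\item[(c)] If $P$ is maximal then $|P^\perp|$ is prime to $p$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $P=P(g)$ with $g^p=1$. If $h\in P^\perp$ has order $p$, then $(gh)^p=1$ and $P(gh)$ has larger rank than $P$. This proves (c). For (a) and (b) we may assume that $W$ is irreducible and that $p$ divides $|W|$.

Suppose first that $W$ is a Weyl group or that $p\leq3$. The non-trivial eigenspaces of $g$ are then the conjugates of $V(g)$, under the Galois group of $\mathbb Q(\zeta)$ in the first case and under complex conjugation in the second. Hence $P$ has rank $(p-1)\dim V(g)$, the space $V(g)$ determines $P$, and a root orthogonal to $V(g)$ lies in $\Phi_P^\perp$.

Let $E=V(h)$ be a maximal eigenspace. Since $|W|$ is the product of the degrees, Theorem \ref{thm:springer} shows that the stabiliser of $E$ has index prime to $p$, and that the pointwise stabiliser has order prime to $p$. We may replace $h$ by its $p$-part. Then $h^p$ is a $p$-element fixing $E$ pointwise, so $h^p=1$. It follows that $P$ is maximal if and only if $V(g)$ is. Now (b) and the conjugacy in (a) follow from Theorem \ref{thm:springer}. The normaliser of $P(h)$ contains the stabiliser of $E$, which gives the rest of (a).

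There remain $\ty I_2(m)$ with $p\mid m$, and $\ty H_3$ and $\ty H_4$ with $p=5$. Here all $p$-elliptic subgroups have even rank, and $P=1$ has $P^\perp=W\ne1$. In $\ty I_2(m)$ the only other one is $W$. In $\ty H_3$ the others are the six conjugates of $\ty I_2(5)$. The group $\ty H_4$ has a reflection subgroup of type $\ty I_2(5)\times\ty I_2(5)$, so it is itself $5$-elliptic. Its $5$-elliptic subgroups of rank two are the conjugates of the first factor, and these have $P^\perp\neq1$.
\end{proof}

By (a), if $U\subseteq T$ and $d(U)=d(T)$ then $c(U)=c(T)$. The next lemma is not needed for Theorem \ref{thm:A}.

\begin{lem}\label{lem:list}
If $W$ is finite, irreducible and not $p$-elliptic, then one of the following holds.
\begin{enumerate}
\item[(i)] $p=2$, and $W$ has type $\ty A_n$ $(n\geq2)$, $\ty D_n$ $(n$ odd$)$, $\ty E_6$ or $\ty I_2(m)$ $(m$ odd$)$.
\item[(ii)] $p$ is odd, and $W$ has type $\ty A_{n-1}$, $\ty B_n$ or $\ty D_n$. In this case a standard parabolic subgroup $\Sym_n$ contains a Sylow $p$-subgroup.
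\item[(iii)] $p$ is odd and $p^2$ does not divide $|W|$.
\item[(iv)] $p=3$ and $W$ has type $\ty E_7$.
\end{enumerate}
\end{lem}

\begin{proof}
Case (i) lists the groups not containing $-1$. Let $p$ be odd. If $p$ divides the Coxeter number $h$ and none of the exponents, then the $(h/p)$th power of a Coxeter element shows that $W$ is $p$-elliptic. This applies to $\ty I_2(m)$ for $p\mid m$, to $\ty F_4,\ty H_4,\ty E_6,\ty E_8$ for $p=3$, and to $\ty H_4,\ty E_8$ for $p=5$. The only other dihedral or exceptional case with $p^2\mid|W|$ is (iv).
\end{proof}

\subsection{Normalisers}\label{sec:norm}

Now let $W$ be arbitrary, fix $k\geq0$, and let $\cP(W)$ be the set of $p$-elliptic subgroups of rank $k$. We need the usual decompositions of parabolic normalisers (compare \cite{Howlett2,BH}) in a form which is functorial in $W$.

\begin{defn}
Let $\cN(W)$ be the groupoid with object set $\cP(W)$, in which a morphism $P\to P'$ is an element $w\in W$ with $wPw^{-1}=P'$. We define subgroupoids with the same objects:
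\begin{itemize}
\item $\cG(W)$ consists of the $w$ with $w(\Phi_P\cap\Phi^+)\subseteq\Phi^+$;
\item $\cH(W)$ consists of the $w$ with $w(\Phi_P^\perp\cap\Phi^+)\subseteq\Phi^+$;
\item $\cY(W)=\cG(W)\cap\cH(W)$.
\end{itemize}
\end{defn}

All four are functorial under full inclusions, because $W_T$ permutes the positive roots outside $W_T$. Every left coset of a reflection subgroup contains a unique element which keeps the positive roots of that subgroup positive \cite[Corollary 3.4]{Dyer}. Applying this to the cosets $wP^\perp$ gives a retraction
\[
\phi\colon\cN(W)\to\cH(W)
\]
of the inclusion $\iota\colon\cH(W)\to\cN(W)$. By uniqueness, $\phi$ is a functor and commutes with full inclusions. The cosets $wP$ similarly give a natural retraction $\cN\to\cG$. It restricts to a retraction $\cH\to\cY$, since $P$ fixes $\Phi_P^\perp$.

Thus $\phi$ identifies $G_P$ with the automorphism group of $P$ in $\cH(W)$, which is a subgroup of $W$. We have $G_P=P\rtimes Y_P$, where $Y_P\cong N(P)/(P\times P^\perp)$ is the automorphism group of $P$ in $\cY(W)$.

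\begin{prop}\label{prop:fold}
The map
\[
\hocolim_{T\in\cS,\ d(T)\leq k}B\cH(W_T)\longrightarrow B\cH(W)
\]
is a weak equivalence, and so is the corresponding map for $\cY$.
\end{prop}

\begin{proof}
We first suppose that $W$ is finite with $d(S)>k$, and show that
\begin{equation}\label{eq:proper}
\hocolim_{T\subsetneq S}B\cH(W_T)\xrightarrow{\ \simeq\ }B\cH(W).
\end{equation}
Let $\cQ(W)$ be the $W$-set of pairs $(P,\Psi)$, where $P\in\cP(W)$ and $\Psi$ is a positive system in $\Phi_P^\perp$. Sending $P$ to $(P,\Phi_P^\perp\cap\Phi^+)$ is an equivalence from $\cH(W)$ to the action groupoid of $\cQ(W)$. It is compatible with the $W_T$-maps $\cQ(W_T)\to\cQ(W_{T'})$, for $T\subseteq T'$, which add to $\Psi$ the new positive roots orthogonal to $V_P$. So \eqref{eq:proper} is obtained by taking homotopy orbits of
\begin{equation}\label{eq:Q}
\hocolim_{T\subsetneq S}\ W\times_{W_T}\cQ(W_T)\longrightarrow\cQ(W).
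\end{equation}

An element of $W\times_{W_T}\cQ(W_T)$ consists of a face $F$ of type $T$, a subgroup $P\in\cP(W)$ fixing $F$, and a positive system $\Psi_0$ for the roots of $\Phi_P^\perp$ which vanish on $F$. Its image is $(P,\Psi)$, where $\Psi$ consists of $\Psi_0$ and the roots of $\Phi_P^\perp$ which are positive on $F$. The fibre of \eqref{eq:Q} over $(P,\Psi)$ is therefore the realisation of the poset of non-zero faces in the cone
\[
\{v\in V^P\mid (\alpha,v)\geq0\text{ for all }\alpha\in\Psi\}.
\]
By Lemma \ref{lem:elliptic}(b), $\Psi$ is not empty. So this closed convex cone is not a linear subspace, and it meets the unit sphere in a contractible set. This proves \eqref{eq:proper}.

For general $W$, add the sets with $d(T)>k$ in order of size. By \eqref{eq:pushout} and \eqref{eq:proper} the homotopy colimit does not change, so we may take it over all of $\cS$. The map $\hocolim_\cS B\cH(W_T)\to B\cH(W)$ is a retract of the corresponding map for $\cN$. That map is $(\coprod_P\Delta^P)_{hW}\to\cP(W)_{hW}$, which is an equivalence because each $\Delta^P$ is contractible. Finally, $\cY$ is a natural retract of $\cH$.
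\end{proof}

The groupoids of $W_T$ are empty if $d(T)<k$ and connected if $d(T)=k$. This gives the following.

\begin{cor}\label{cor:BY}
The components of $\cS_k$ are the posets $\cS_c$ with $c$ of rank $k$. For $P\in c$,
\[
BG_P\simeq\hocolim_{T\in\cS_c}B\cH(W_T),\qquad BY_P\simeq\hocolim_{T\in\cS_c}B\cY(W_T).
\]
\end{cor}

\section{Construction of the splitting}\label{sec:split}

\subsection{Diagrams of spectra}

Spectra are localised at $p$ unless stated otherwise. Let $\cC$ be the category of finite Coxeter systems and full inclusions. Its morphisms include the diagram automorphisms. We work in the stable $\infty$-category of functors from $\cC$ to spectra, so all natural maps and homotopies are coherent. Such a functor $A$ extends to all systems of finite rank by $A(W)=\hocolim_\cS A(W_T)$. Put
\[
L_kA(W)=\hocolim_{d(T)\leq k}A(W_T),\qquad
\overline A(W)=\operatorname{cofibre}\Big(\hocolim_{T\subsetneq S}A(W_T)\to A(W)\Big),
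\]
the latter for finite $W$. Then $L_kA$ is the left Kan extension of the restriction of $A$ to the full subcategory $\cC_{\leq k}$ of systems with $d(S)\leq k$. This and \eqref{eq:pushout} give three formal properties.
\begin{enumerate}
\item[(F1)] If $A'$ vanishes on $\cC_{\leq k}$, the spectrum of maps $L_kA\to A'$ is zero.
\item[(F2)] $\overline{L_kA}(W)$ is $\overline A(W)$ if $d(S)\leq k$, and is zero otherwise.
\item[(F3)] $A(W)$ has a finite filtration with quotients $\overline A(W_T)$, $T\in\cS$. So a natural map $f$ is an equivalence if $\overline f$ is an equivalence for every finite $W$.
\end{enumerate}
Let $\BB(W)=\Sigma^\infty BW_+$ and $F_k=L_k\BB$, with $F_{-1}=0$. Let $q\colon F_k\to X_k$ be the cofibre of $F_{k-1}\to F_k$. Members of different posets $\cS_c\subseteq\cS_k$ are incomparable, so $X_k(W)$ is the wedge of the $X_c$ with $c$ of rank $k$. By (F2), $\overline{X_k}(W)$ is $\overline\BB(W)$ if $d(S)=k$, and is zero otherwise.

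\subsection{The transfer}

Fix $k$ and let $W$ be finite. For $P\in\cP(W)$, let $\Delta'_P\subseteq\partial\Delta$ be the subcomplex spanned by the cosets not fixed by $P$. We use the models
\[
\BB(W)=\Sigma^\infty(\Delta_+)_{hW},\quad
\NN(W)=\Sigma^\infty\Big(\bigvee_{P}\Delta^P_+\Big)_{hW},\quad
\MM(W)=\Sigma^\infty\Big(\bigvee_{P}\Delta/\Delta'_P\Big)_{hW},
\]
with pointed homotopy orbits and with wedges over $\cP(W)$. These are functors on $\cC$, and $\NN(W)\simeq\Sigma^\infty B\cN(W)_+$. The inclusions $\Delta^P\subseteq\Delta$ induce natural maps $\pi\colon\NN\to\BB$ and $z\colon\NN\to\MM$.

The \emph{transfer} $t\colon\BB\to\MM$ is obtained by taking homotopy orbits of
\[
\Sigma^\infty\Delta_+\longrightarrow\prod_P\Sigma^\infty\Delta/\Delta'_P\xleftarrow{\ \simeq\ }\bigvee_P\Sigma^\infty\Delta/\Delta'_P .
\]
A full inclusion $W'\to W$ acts on the product by inserting the base point in the factors with $P\not\subseteq W'$. For these $P$ the Davis complex of $W'$ lies in $\Delta'_P$. Both arrows are therefore strictly natural.

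\begin{lem}\label{lem:top}
Let $W$ be finite with $d(S)=k$. Then
\[
\overline\BB(W)=\Sigma^\infty(\Delta/\partial\Delta)_{hW},\qquad
\overline\MM(W)=\Sigma^\infty\Big(\bigvee_P\Delta/\partial\Delta\Big)_{hW}.
\]
The fold map $\nabla\colon\overline\MM(W)\to\overline\BB(W)$ satisfies $\nabla\overline z=\overline\pi$, and $\nabla\overline t$ is an equivalence.
\end{lem}

\begin{proof}
Let $Y(W)$ be any of the three pointed $W$-spaces defining $\BB$, $\NN$ and $\MM$. The map $W_+\wedge_{W_T}Y(W_T)\to Y(W)$ embeds its source as the subcomplex coming from the cosets whose type is contained in $T$. The subcomplexes for $T$ and $T'$ meet in the one for $T\cap T'$. So the homotopy colimit over proper $T$ is their union, which is the part coming from $\partial\Delta$. This gives the two formulas, and the identity $\nabla\overline z=\overline\pi$ holds on the level of spaces.

The map $\nabla\overline t$ is induced by a Borel equivariant self-map of the sphere $\Sigma^\infty\Delta/\partial\Delta$, namely the diagonal followed by the fold. Its degree is $|\cP(W)|$, which is prime to $p$ by Lemma \ref{lem:elliptic}(a). So it is an equivalence of underlying spectra, and hence on homotopy orbits.
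\end{proof}

\begin{lem}\label{lem:section}
The spectrum $\MM(W)$ is naturally the Thom spectrum of the bundle $P\mapsto V_P$ over $B\cN(W)$, and $z$ is the zero section. If $F_{k-1}\to\BB$ has a natural retraction, then there is a natural map $s\colon\MM\to\NN$ with $zs\simeq\mathrm{id}$.
\end{lem}

\begin{proof}
Let $C_P$ be the realisation of the face poset of the arrangement of $P$ in $V_P$. It is both the unit ball of $V_P$ and the Davis complex of $(P,S_P)$. A face of the arrangement of $W$ is determined by the signs which the roots take on it. Restricting these signs to $\Phi_P$ gives a map
\[
\rho_P\colon(\Delta,\Delta'_P)\to(C_P,\partial C_P),
\]
compatible with the action of $W$ and with full inclusions.

The open star of a face is convex. By McCord's theorem \cite[Theorem 6]{McCord}, any open union of faces therefore maps by a weak equivalence to its poset of faces, viewed as a finite space. Under these equivalences $\Delta'_P\to\partial C_P$ corresponds to the orthogonal projection $V\setminus V^P\to V_P\setminus\{0\}$, which is a homotopy equivalence. Hence $z$ is naturally identified with the homotopy colimit over $P\in\cN(W)$ of
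\begin{equation}\label{eq:zero}
\Sigma^\infty (C_P)_+\to\Sigma^\infty C_P/\partial C_P .
\end{equation}
This proves the first statement.

Every morphism out of $P$ in $\cN(W)$ is uniquely a product $wu$, with $u\in P$ and $w$ in $\cG(W)$. Conjugation by $w$ is an isomorphism of Coxeter systems $(P,S_P)\to(P',S_{P'})$. So $P\mapsto(P,S_P)$ is a functor $\cG(W)\to\cC$, and $\cN(W)$ is the Grothendieck construction of the groups $P$ over $\cG(W)$. Both descriptions are compatible with full inclusions.

We may thus compute the homotopy colimit of \eqref{eq:zero} by first taking homotopy $P$-orbits. As $P$ is $p$-elliptic of rank $k$, the subsets $T\subseteq S_P$ with $d(T)<k$ are exactly the proper ones. Therefore $z$ is the map
\[
\hocolim_{P\in\cG(W)}\BB(P)\longrightarrow\hocolim_{P\in\cG(W)}(\BB/F_{k-1})(P).
\]
A retraction of $F_{k-1}\to\BB$ gives a section of $\BB\to\BB/F_{k-1}$ as functors on $\cC$. Its homotopy colimit over $\cG(W)$ is the required map $s$.
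\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}

\begin{prop}\label{prop:main}
For every $k\geq0$ there is a natural map $v\colon\MM\to X_k$ such that $r_k=vt\colon\BB\to X_k$ restricts to $q$ on $F_k$. The map $(r_0,\dots,r_k)$ restricts to an equivalence $F_k\to X_0\vee\dots\vee X_k$.
\end{prop}

\begin{proof}
We use induction on $k$. By the second statement for $k-1$, the map $F_{k-1}\to\BB$ has a retraction; for $k=0$ this is trivial. Lemma \ref{lem:section} then provides $s$.

Let $\HH(W)=\Sigma^\infty B\cH(W)_+$. By Proposition \ref{prop:fold}, $L_k\HH\to\HH$ is an equivalence. Let $v'$ be the composite
\[
\MM\xrightarrow{\ s\ }\NN\xrightarrow{\ \phi\ }\HH\xleftarrow{\ \simeq\ }L_k\HH\xrightarrow{L_k(\pi\iota)}F_k\xrightarrow{\ q\ }X_k .
\]
Since $X_k$ vanishes on $\cC_{\leq k-1}$, property (F1) shows that $v't$ restricts on $F_k$ to $uq$ for some $u\colon X_k\to X_k$. We claim that $u$ is an equivalence. By (F3) it is enough to check $\overline u$ on finite $W$ with $d(S)=k$.

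On $\cC_{\leq k}$ the groups $P^\perp$ have order prime to $p$, by Lemma \ref{lem:elliptic}(c). So $\phi\colon\NN\to\HH$ is an equivalence there. As $\phi\iota=\mathrm{id}$, we get $\iota\phi\simeq\mathrm{id}$ on $\cC_{\leq k}$. Thus $v't\simeq q\pi st$ on $\cC_{\leq k}$. Identifying $\overline{X_k}(W)$ with $\overline\BB(W)$, we obtain
\[
\overline u\simeq\overline\pi\,\overline s\,\overline t=\nabla\,\overline z\,\overline s\,\overline t\simeq\nabla\,\overline t ,
\]
which is an equivalence by Lemma \ref{lem:top}. This proves the claim, and we put $v=u^{-1}v'$.

Since $r_k$ restricts to $q$, the map $(r_0,\dots,r_k)$ takes the cofibre sequence $F_{k-1}\to F_k\to X_k$ to the split sequence $\bigvee_{j<k}X_j\to\bigvee_{j\leq k}X_j\to X_k$. It is an equivalence on the outer terms, and so on the middle term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
If $W$ is finite and $k=d(S)$, then $F_k(W)=\BB(W)$ and $X_j(W)=0$ for $j>k$. So the maps $r_k$ give an equivalence $\BB\simeq\bigvee_kX_k$ of functors on $\cC$. Taking homotopy colimits over $\cS$ extends it naturally to every $W$.

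The equivalence respects the filtration of $\cS$ by $|T|$. This is the filtration of the Davis complex by the dimension of its Coxeter cells, which defines the isotropy spectral sequence. The quotient belonging to $T$ is $\overline\BB(W_T)$. It has homology $H_{*-|T|}(W_T;\Z_T)_{(p)}$ and occurs in $X_{c(T)}$ only. This proves the last statement of the theorem.

The spectrum $F_0(W)$ comes from a homotopy colimit of classifying spaces of groups of order prime to $p$, over a poset with least element $\emptyset$. It is therefore the sphere spectrum, included by the base point. Hence the $p$-localisation of $\Sigma^\infty BW$ is $\bigvee_{k\geq1}X_k(W)$. Finally, $BW$ is rationally acyclic, because $\Delta/W$ is contractible and the stabilisers are finite. So the unlocalised spectrum $\Sigma^\infty BW$ is naturally the wedge of its $p$-localisations.
\end{proof}

\section{Comparison with Thom spectra}\label{sec:thom}

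\subsection{The complement}

Let $k>0$. Since $\MM$ vanishes on $\cC_{\leq k-1}$, the restriction of $t$ to $F_k$ factors through $X_k$. By Proposition \ref{prop:main} and (F1), the resulting map $X_k\to\MM$ has left inverse $v$. So on $\cC_{\leq k}$ there is a natural splitting $\MM\simeq X_k\vee R$, and all three functors vanish on $\cC_{\leq k-1}$.

If $d(T)=k$, then Lemmas \ref{lem:section} and \ref{lem:elliptic}(c) identify $\MM(W_T)$ with the Thom spectrum of $P\mapsto V_P$ over $B\cH(W_T)$. Taking homotopy colimits and using Corollary \ref{cor:BY}, we obtain
\begin{equation}\label{eq:R}
M_c\simeq X_c\vee R_c,\qquad R_c=\hocolim_{T\in\cS_c}R(W_T).
\end{equation}
The spectrum $R_c$ has a finite filtration with quotients $\overline R(W_T)$, $T\in\cS_c$. Let $N_T$ be the normaliser in $W_T$ of a maximal $p$-elliptic subgroup. By Lemma \ref{lem:top}, $\overline R(W_T)$ is the fibre of the split epimorphism $\nabla$, so
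\begin{equation}\label{eq:ker}
H_{|T|+j}\big(\overline R(W_T)\big)=\ker\big(H_j(N_T;\Z_T)_{(p)}\to H_j(W_T;\Z_T)_{(p)}\big).
\end{equation}

The statement about $K$-theory will follow from a count of conjugacy classes.

\begin{lem}\label{lem:count}
Let $W$ be finite. For each class $c$, including the trivial one, choose $P\in c$. Let $n_c$ be the number of conjugacy classes of $p$-elements $g\in G_P$ with $V_P^g=0$. Then $\sum_cn_c$ is at most the number of conjugacy classes of $p$-elements of $W$.
\end{lem}

\begin{proof}
Regard $G_P$ as a subgroup of $W$, as in Section \ref{sec:norm}. Let $g$ be as in the statement and put $L=P(g)$. Then $V_P\subseteq(g-1)V=V_L$, so $P\subseteq L$. The element $g$ permutes the positive roots in $\Phi_L\cap\Phi_P^\perp$. Their sum is a fixed vector in $V_L$, hence zero, so there are no such roots. By Lemma \ref{lem:elliptic}(b), $P$ is maximal in $L$.

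We claim that the maximal $p$-elliptic subgroups of $L$ normalised by $g$ are conjugate under the centraliser of $g$ in $L$. Granting this, the $W$-class of $g$ determines the $W$-class of the pair $(P,g)$. It therefore determines $c$ and the class of $g$ in $N(P)/P^\perp$, and the lemma follows.

For the claim we may assume that $L$ is irreducible and not $p$-elliptic, and use Lemma \ref{lem:list}. Since $V_L^g=0$, no proper parabolic subgroup of $L$ has index prime to $p$. This excludes $\ty E_6$ (which contains $\ty D_5$) and $\ty I_2(m)$ in case (i), types $\ty B$ and $\ty D$ in case (ii), and $\ty E_7$ (which contains $\ty E_6$) in case (iv). In case (iii) we would have $g^p=1$, making $L$ $p$-elliptic.

Two possibilities remain. If $L=\Sym_n$, then $g$ is an $n$-cycle and $n$ is a power of $p$. The maximal subgroups correspond to partitions into blocks of size $p$, and $g$ preserves exactly one of these. If $p=2$ and $L$ has type $\ty D_n$ with $n$ odd, the maximal subgroups are the stabilisers of the coordinate vectors $e_i$. Such a subgroup is normalised by $g$ exactly when $ge_i=-e_i$, and the transposition of two such coordinates commutes with $g$.
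\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}

\begin{proof}
The splitting is \eqref{eq:R}.

(1) If $|T|=k$ then $N_T=W_T$ and $\overline R(W_T)=0$. If $|T|>k$, the kernel \eqref{eq:ker} vanishes for $j=0$, because $N_T$ contains a reflection. So every $\overline R(W_T)$ is $(k+1)$-connected.

(2) We show that the map in \eqref{eq:ker} is an isomorphism when $T$ contains no $\ty A_{p^2-1}$. By the K\"unneth theorem we may assume that $W_T$ is irreducible. If it is $p$-elliptic there is nothing to prove, so consider the cases of Lemma \ref{lem:list}.

In case (i), $W_T$ is dihedral of order $2m$ with $m$ odd. Then $N_T$ is a complement to the rotation subgroup, which has odd order and acts trivially on $\Z_T$, so the map is an isomorphism. In case (iv), $-1$ is central in both groups and acts on $\Z_T$ by $-1$, so both sides vanish.

In cases (ii) and (iii), a Sylow subgroup $Q$ is generated by disjoint $p$-cycles or has order at most $p$. So $Q$ is elementary abelian and has an element $g$ with the same fixed space as $Q$. Then $P(g)$ is maximal, and we may take $N_T$ to contain the normaliser of $Q$. By Swan's theorem \cite{Swan}, the inclusion of a subgroup containing the normaliser of an abelian Sylow $p$-subgroup is a $p$-local homology isomorphism. Apply this to the rotation subgroups $N_T^+\subseteq W_T^+$. By Shapiro's lemma, the map in \eqref{eq:ker} is a direct summand of the resulting isomorphism.

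(3) By \eqref{eq:R} we may assume that $W$ is finite. Let $\widehat K^*$ denote $K$-theory with $p$-adic coefficients. For a finite group $G$, Atiyah's theorem \cite{Atiyah} shows that $\widehat K^1(BG)=0$ and that $\widehat K^0(BG)$ is a finitely generated free module over the $p$-adic integers. After extending scalars to $\overline{\mathbb Q}_p$, characters identify it with the class functions on the $p$-elements of $G$.

The zero section $\Sigma^\infty (BG_P)_+\to M_c$ is a split epimorphism, since it is the homotopy colimit of $z$ over $\cS_c$. So $\widehat K^*(M_c)$ is a direct summand of $\widehat K^*(BG_P)$. If $V_P^g\neq0$, the zero section is null on $B\langle g\rangle_+$, so the functions coming from $M_c$ vanish at $g$. Hence $\widehat K^*(M_c)$ is even and free of rank at most $n_c$.

On the other hand $\bigvee_cM_c\simeq\BB(W)\vee\bigvee_cR_c$, where the trivial class contributes $M_c=X_c$, the sphere spectrum. Comparing ranks by Lemma \ref{lem:count} gives $\widehat K^*(R_c)=0$. So $R_c$ is acyclic for mod $p$ $K$-theory. It is $p$-local, and rationally trivial by \eqref{eq:ker}, so it is $K$-acyclic.
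\end{proof}

\begin{exam}
If $W$ is right-angled, each $\cS_c$ at $p=2$ consists of a single set $T$, and $X_c$ is the $|T|$-fold smash power of $\RP$. This is the stable form of the splitting in \cite{BBCG}. If $W=\Sym_n$ and $P=(\Sym_p)^j$, then $G_P=\Sym_p\wr\Sym_j$ does not depend on $n\geq pj$. Neither does the natural retract $X_c$ of $M_c$. Theorem \ref{thm:A} then identifies $X_c$ with $B\Sym_{pj}/B\Sym_{pj-1}$, and we recover the classical splitting.
\end{exam}

\section{Calculation of $H_3$, $H_4$ and $\pi_3$}\label{sec:low}

Let $c$ be the class of a $p$-elliptic subgroup $P$ of rank $k>0$, and let $\tZ$ be the orientation module of $V_P$. Theorem \ref{thm:B}(1) and the Thom isomorphism give
\begin{equation}\label{eq:thom}
H_n(X_c)\cong H_{n-k}(G_P;\tZ)_{(p)}\qquad(n\leq k+1).
\end{equation}
So $X_c$ is $(k-1)$-connected, and $H_k(X_c)$ is $\Z_2$ for $p=2$ and zero for odd $p$. Only $k\leq4$ matters for Theorem \ref{thm:C}. For odd $p$ the rank is even, so only $k=2$ matters.

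\subsection{Odd primes}

\begin{prop}\label{prop:odd}
After inverting $2$, we have
\[
\pi_3(\Sigma^\infty BW)\cong H_3(W;\Z)\cong H_0(\D_{\ty A_2};\Z_3)\oplus\bigoplus_{3<m(s,t)<\infty}\Z_{m(s,t)}
\]
and $H_4(W;\Z)\cong H_1(\D_{\ty A_2};\Z_3)$.
\end{prop}

\begin{proof}
The first isomorphism is the Hurewicz theorem. Let $p$ be odd and let $P$ be dihedral of order $2m$, with $p\mid m$. Then $X_c\simeq M_c$ by Theorem \ref{thm:B}(2), since $\ty A_{p^2-1}$ has $d>2$. The groups $H_j(P;\tZ)_{(p)}$ for $j=0,1,2$ are $0$, $(\Z_m)_{(p)}$ and $0$. An element of $Y_P$ acts on the rotation subgroup and on $\tZ$ by the same sign, so it acts trivially on these groups. Hence
\[
H_3(X_c)=(\Z_m)_{(p)},\qquad H_4(X_c)=H_1(Y_P;\Z)\otimes(\Z_m)_{(p)} .
\]
As $P\times P^\perp$ is generated by involutions, we may replace $Y_P$ by $N(P)$ here.

Fix $m\geq3$. We compute $\bigoplus_cH_i(N(P);\Z[\frac12])$ for $i\leq 1$ from the action of $W$ on $\coprod_P\Delta^P$, where $P$ runs over the rank two parabolic subgroups of order $2m$. The cells of $\Delta^P$ are the fixed sets of the Coxeter cells stabilised by $P$, and a cell of type $T$ has dimension $|T|-2$. Each vertex has stabiliser $P$, and $H_1(P;\Z[\frac12])=0$. So in degrees at most one we may use the coinvariants of the cellular chain complex over $\Z[\frac12]$.

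The orbits of vertices correspond to the pairs $\{s,t\}$ with $m(s,t)=m$. An edge whose ends have the same type is reversed by an element of the stabiliser of its Coxeter cell, and so vanishes in the coinvariants. The ends have different types only if $T$ has type $\ty A_3$. Each such $T$ gives one orbit of edges, joining its two subsets of type $\ty A_2$. For $m>3$ this finishes the calculation. For $m=3$ we have found the $1$-skeleton of $\D_{\ty A_2}$.

The boundary of a $2$-cell of type $T$ is a cycle in the part of this graph belonging to $T$. That part is a forest unless $T$ has type $\ty D_4$, in which case it is a triangle. In $\ty D_4$ the normaliser of $P$ is $P\times\{\pm1\}$, so the $2$-cell is a hexagon whose boundary covers the triangle twice. As $2$ is invertible, the result follows.
\end{proof}

\subsection{Ranks one and three, and even edges}

From now on $p=2$. The irreducible diagrams with $d(T)\leq3$ are as follows.
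\[
\begin{array}{ll}
d=1:& \ty A_1,\ \ty I_2(m)\ (m\geq3\text{ odd});\\
d=2:& \ty A_3,\ \ty A_4,\ \ty I_2(m)\ (m\geq4\text{ even});\\
d=3:& \ty A_5,\ \ty A_6,\ \ty B_3,\ \ty H_3 .
\end{array}
\]
For $T\in\cS_k$ with $k\leq3$, the fundamental group of $B\cY(W_T)$ is a product over the components of $T$. A component $\ty A_{2j-1}$ or $\ty A_{2j}$ contributes $\Sym_j$, permuting $j$ commuting reflections, and the other components contribute nothing.

We use two classical calculations. The dihedral group of order $2m$, $m$ even, has $H_3=\Z_2^2\oplus\Z_m$ and $H_4=\Z_2^2$ \cite{Handel}. Also $H_4(\Sym_4;\Z)=\Z_2$ \cite{Thomas}.

\begin{lem}\label{lem:easy}
We have $X_1(W)\simeq\Sigma^\infty(\Dodd)_+\wedge\RP$. Each edge with even label $m\geq4$ gives its own class $c$, with $X_c\simeq M_c$, $G_P=P$, $H_3(X_c)=(\Z_m)_{(2)}$ and $H_4(X_c)=\Z_2^2$.
\end{lem}

\begin{proof}
Theorem \ref{thm:B}(2) applies in both cases. The poset $\cS_1$ is the face poset of $\Dodd$. So for $k=1$, Corollary \ref{cor:BY} shows that $BY_P$ is a component of $\Dodd$, as in Brink's theorem \cite{Brink}. Here $G_P=\Z_2\times Y_P$, and the Thom space of the tautological line bundle over $\RP$ is $\RP$. This gives the first statement.

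An even edge $T$ is an isolated point of $\cS_2$, so $\cS_c=\{T\}$ and $G_P=P$. Theorem \ref{thm:A} for $P$ reads $\Sigma^\infty BP\simeq\Sigma^\infty\RP\vee\Sigma^\infty\RP\vee X_c$ at the prime $2$, which gives the homology.
\end{proof}

\begin{lem}\label{lem:three}
The group $H_4(X_3(W))$ is elementary abelian of rank
\[
b_0(\cS_3^*)+b_0(\cS_3')+b_1(\cS_3)-b_0(\cS_3).
\]
\end{lem}

\begin{proof}
Let $c$ have rank three. The longest element of $P$ is central in $G_P$ and acts on $\tZ$ by $-1$, so $H_*(G_P;\tZ)$ is killed by $2$. By \eqref{eq:thom} and universal coefficients, $H_4(X_c)$ has rank $\dim H_1(G_P;\Z_2)-1$. There are $b_0(\cS_3)$ classes, and
\[
H_1(G_P;\Z_2)=H_1(P;\Z_2)_{Y_P}\oplus H_1(Y_P;\Z_2).
\]

For $T\in\cS_3$, the list above shows that the colimit of $H_1(P;\Z_2)$ over $P\in\cY(W_T)$ is $H_1(W_T;\Z_2)$. This has a basis indexed by the odd components of $T$. By Corollary \ref{cor:BY}, the first summands therefore add up to $\colim_{\cS_3}H_1(W_T;\Z_2)$, of dimension $b_0(\cS_3^*)$.

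For the second summands consider the projection $\hocolim_{\cS_3}B\cY(W_T)\to|\cS_3|$. It is an equivalence over the subposet $\cS_3\setminus\cS_3'$. The members of this subposet contained in a given $T\in\cS_3$ form the face poset of a product of paths and points. So its inclusion in $\cS_3$ is a homotopy equivalence, by Quillen's Theorem A, and the projection has a homotopy section. The spectral sequence of the homotopy colimit now gives
\[
\bigoplus_cH_1(Y_P;\Z_2)\cong H_1(\cS_3;\Z_2)\oplus\colim_{T\in\cS_3}H_1(B\cY(W_T);\Z_2).
\]
The last functor is constant with value $\Z_2$ on the upward closed set $\cS_3'$, and is zero elsewhere. Its colimit has dimension $b_0(\cS_3')$.
\end{proof}

\subsection{Commuting pairs}

The remaining classes of rank two have type $\ty A_1\times\ty A_1$. Fix one. Then $\cS_c$ consists of the cells of a subcomplex $Z\subseteq\Dsq$ and the cells of a subgraph $A\subseteq\D_{\ty A_3}$. Let $\widehat Z$ be the corresponding part of $\hDsq$. Let $K=BY_P$, and let $\widetilde K$ be the double cover, possibly disconnected, given by the action on $S_P$. Put
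\[
\beta_i=b_i(Z),\quad \widehat\beta_i=b_i(\widehat Z),\quad a_i=b_i(A),\quad
\varepsilon_c=2-\widehat\beta_0,\quad \nu_c=a_0+2\beta_1-\widehat\beta_1-\varepsilon_c .
\]

\begin{lem}\label{lem:K}
The space $K$ is a homotopy pushout $Z\leftarrow A\to A\times\RP$, in which the second map is a section of the projection. Over $A\times\RP$ the double cover is $A\times S^\infty$, and $\widetilde K\simeq\widehat Z$. In particular $Z$ is a retract of $K$, so it is connected, and
\[
b_1(K)=\beta_1+a_0,\qquad b_2(K)=\beta_2+a_0+a_1 .
\]
\end{lem}

\begin{proof}
The cells of $Z$ form a downward closed subset of $\cS_c$, with complement the cells of $A$. So Corollary \ref{cor:BY} expresses $K$ as the homotopy pushout of
\[
\hocolim_{U\in Z}B\cY(W_U)\longleftarrow\hocolim_{T\in A}\ \hocolim_{U\in Z,\ U\subseteq T}B\cY(W_U)\longrightarrow\hocolim_{T\in A}B\cY(W_T).
\]
Each $B\cY(W_U)$ is contractible. The cells $U\subseteq T$ form a point if $T$ has type $\ty A_3$, and a path of length two if $T$ has type $\ty A_4$. So the first two terms are $Z$ and $A$. For $T\in A$, the functor $P\mapsto S_P$ is an equivalence from $\cY(W_T)$ to the groupoid of two-element sets, compatibly with inclusions. So the third term is $A\times\RP$, with the stated cover.

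Over $Z$ the cover is the complex of ordered pairs. Thus $\widetilde K$ is obtained from this complex by attaching the mapping cylinder of a double cover of $A$. The cylinder is an interval bundle over $A$, and it supplies the edges and hexagons of Definition \ref{def:diagrams}.
\end{proof}

\begin{lem}\label{lem:R}
We have $H_4(R_c)=\Z_2^{a_0}$.
\end{lem}

\begin{proof}
By Theorem \ref{thm:B}, $R(W_T)$ is zero for $T\in Z$ and $3$-connected for $T\in A$. For $T\in A$ the group $N_T$ acts on $V_P$ as the reflection group $\ty I_2(4)$. So each inclusion $\ty A_3\subset\ty A_4$ induces an equivalence on $\MM$, and hence on its retract $R$. For $T$ of type $\ty A_3$, Lemma \ref{lem:easy} gives $H_4(\MM(W_T))=\Z_2^2$, while $H_4(X_2(W_T))=H_4(\Sym_4;\Z)=\Z_2$. Thus $H_4(R(W_T))=\Z_2$, and \eqref{eq:R} gives $H_4(R_c)=H_0(A;\Z_2)$.
\end{proof}

\begin{prop}\label{prop:pairs}
We have
\[
H_3(X_c)\cong\Z_4^{\varepsilon_c}\oplus\Z_2^{1+\beta_1+a_0-2\varepsilon_c},\qquad
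H_4(X_c)\cong\Z_4^{\nu_c}\oplus\Z_2^{\widehat\beta_0+\beta_1+\beta_2+a_1-2\nu_c}.
\]
\end{prop}

\begin{proof}
Since $G_P=P\rtimes Y_P$, we have $M_c=\Sigma^\infty\widetilde K_+\wedge_{\Sym_2}(\RP\wedge\RP)$. The reduced cellular chain complex of $\RP$ is $\bigoplus_{i\geq1}J_i$, where $J_i$ is $\Z\xrightarrow{2}\Z$ in degrees $2i$ and $2i-1$. Let $E_n$ be the $n$th homology of $C_*(\widetilde K)\otimes_{\Sym_2}(J_1\otimes J_1)$. The only other summand which contributes in degrees at most four is $C_*(\widetilde K)\otimes J_1\otimes J_2$. Hence
\begin{equation}\label{eq:ME}
H_3(M_c)=E_3,\qquad H_4(M_c)=E_4\oplus\Z_2^{b_0(\widetilde K)}.
\end{equation}
The homology of $J_1\otimes J_1$ is $\Z_2$ in degrees $2$ and $3$. This gives a long exact sequence
\begin{equation}\label{eq:les}
H_{n-1}(K;\Z_2)\xrightarrow{\delta}H_{n-3}(K;\Z_2)\to E_n\to H_{n-2}(K;\Z_2)\xrightarrow{\delta}H_{n-4}(K;\Z_2).
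\end{equation}
In particular $4E_n=0$. Both \eqref{eq:ME} and \eqref{eq:les} make sense for any space with a double cover, and are natural.

We determine $\delta$. For the cover $S^\infty\to\RP$, the Thom spectrum is that of $\ty I_2(4)$. So Lemma \ref{lem:easy} and \eqref{eq:ME} give $E_3=\Z_4$ and $E_4=\Z_2$. By \eqref{eq:les}, it follows that for $\RP$ the map $\delta\colon H_2\to H_0$ is zero and $\delta\colon H_3\to H_1$ is an isomorphism. Naturality for $K\to\RP$ shows that $\delta\colon H_2\to H_0$ is also zero for $K$.

By Lemma \ref{lem:K}, $H_3(K;\Z_2)$ is the image of $H_3(A\times\RP;\Z_2)$. On this product $\delta$ acts in the second factor. So the image of $\delta\colon H_3\to H_1$ for $K$ is $H_0(A;\Z_2)\otimes H_1(\RP;\Z_2)$. It has dimension $a_0$, as it maps isomorphically to $H_1(K,Z;\Z_2)$. Therefore
\[
\log_2|E_3|=1+b_1(K),\qquad \log_2|E_4|=b_1(K)-a_0+b_2(K).
\]

Let $e_n$ be the number of cyclic summands of $E_n$. Modulo $2$ the complex $J_1\otimes J_1$ has zero differential, and is the trivial, regular and trivial module in degrees $2$, $3$ and $4$. By universal coefficients,
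\[
e_n+e_{n-1}=b_{n-2}(K)+\widehat\beta_{n-3}+b_{n-4}(K).
\]
Thus $e_2=1$, $e_3=b_1(K)+1-\varepsilon_c$ and $e_4=b_2(K)-b_1(K)+\widehat\beta_1+\varepsilon_c$. The number of summands $\Z_4$ in $E_n$ is $\log_2|E_n|-e_n$. By Lemma \ref{lem:K} this is $\varepsilon_c$ for $n=3$ and $\nu_c$ for $n=4$. Now substitute in \eqref{eq:ME} and cancel $H_4(R_c)=\Z_2^{a_0}$.
\end{proof}

\begin{lem}\label{lem:pi3}
For the class of an edge with even label $m\geq4$, we have $\pi_3(X_c)=(\Z_{2m})_{(2)}$. For a class of commuting pairs,
\[
\pi_3(X_c)\cong\Z_8^{\varepsilon_c}\oplus\Z_4^{1-\varepsilon_c}\oplus\Z_2^{\beta_1+a_0-\varepsilon_c}.
\]
\end{lem}

\begin{proof}
As $R_c$ is $3$-connected, we may work with $M_c$. Let $U$ be its mod $2$ Thom class. Whitehead's exact sequence \cite{Whitehead} reads
\[
H_4(M_c)\to\Z_2\to\pi_3(M_c)\to H_3(M_c)\to0 .
\]
The first map is evaluation of $Sq^2U$. If it is zero, then $Sq^2U$ lies in $\Ext(H_3(M_c),\Z_2)$ and classifies the extension.

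Under the Thom isomorphism, $Sq^2U$ is the reduction of the twisted Euler class $\chi\in H^2(G_P;\tZ)$. The groups $H_*(G_P;\tZ)$ are torsion, because the finite normal subgroup $P$ acts non-trivially on $\tZ$. So the first map is zero, and $\chi\in\Ext(H_1(G_P;\tZ),\Z)$. Let $C$ be the rotation subgroup of $P$. Then $\chi$ restricts to a generator of $H^2(C;\Z)$. Hence $C_{(2)}=H_1(C;\Z)_{(2)}$ injects into $H_3(M_c)$, and the extension does not split over it.

For an even edge this subgroup is all of $H_3(M_c)$, which gives the first statement. For a commuting pair it is the image of $H_1(P;\tZ)=\Z_2$, that is, the subgroup $H_0(K;\Z_2)$ in \eqref{eq:les}. This subgroup contains $2E_3$. So $2\pi_3(M_c)$ is cyclic, of order $4$ if $\varepsilon_c=1$ and of order $2$ if $\varepsilon_c=0$. Together with $|\pi_3(M_c)|=2|E_3|$, this determines the group.
\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}

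\begin{proof}
By Theorem \ref{thm:A} we add the contributions of the summands. The odd primes are covered by Proposition \ref{prop:odd}, so let $p=2$.

We have $\pi_2(\Sigma^\infty\RP)=\Z_2$ and $\pi_3(\Sigma^\infty\RP)=\Z_8$ \cite{Liulevicius}. By Lemma \ref{lem:easy}, rank one therefore contributes $\Z_2^{b_0(\Dodd)}$ to $H_3$, $\Z_2^{b_1(\Dodd)}$ to $H_4$, and $\Z_8^{b_0(\Dodd)}\oplus\Z_2^{b_1(\Dodd)}$ to $\pi_3$.

Rank two is given by Lemma \ref{lem:easy}, Proposition \ref{prop:pairs} and Lemma \ref{lem:pi3}. By Lemma \ref{lem:K} the classes of commuting pairs correspond to the components of $\Dsq$, so $\sum\varepsilon_c=\varepsilon$ and $\sum\nu_c=\nu$.

Rank three contributes $\Z_2^{b_0(\cS_3)}$ to $H_3$ and to $\pi_3$, by \eqref{eq:thom} and the Hurewicz theorem. Its contribution to $H_4$ is Lemma \ref{lem:three}. Rank four contributes $\Z_2^{b_0(\cS_4)}$ to $H_4$ by \eqref{eq:thom}, and higher ranks contribute nothing.
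\end{proof}

\begin{exam}\label{ex:pentagon}
Let $\D_W$ be a pentagon with vertices $1,\dots,5$ and all five edges labelled $7$. Then $\Dodd$ and $\Dsq$ are circles, and $\D_{\ty A_2}$, $\D_{\ty A_3}$ and $\cS_3$ are empty. The path
\[
(1,3),\ (1,4),\ (2,4),\ (2,5),\ (3,5),\ (3,1)
\]
shows that $\hDsq$ is connected. So $\varepsilon=1$ and
\[
H_3(W;\Z)\cong\Z_2\oplus\Z_4\oplus\Z_7^5 ,
\]
whereas the formula of \cite[Theorem B]{Boyd} gives $\Z_2^3\oplus\Z_7^5$. The extension argument in \cite{Boyd} relies on representing classes of $H_1(\Dsq;\Z_2)$ by loops along which one of the two generators stays fixed. The class of this loop has no such representative.
\end{exam}

\appendix

\section{Fourth homology of the finite Coxeter groups}\label{app}

If $W$ is finite then $P^\perp$ is the pointwise stabiliser of $V_P$, so $Y_P$ acts faithfully on $S_P$. In rank two, $Y_P$ then has order at most two, and $H_4(W;\Z)$ has no odd torsion. For a commuting pair, $K$ is a point or $\RP$, and its finite-dimensional retract $Z$ is contractible. Accordingly $H_4(X_c)$ is $\Z_2^2$ or $\Z_2$. An even edge contributes $\Z_2^2$, a class of rank three contributes $\dim H_1(G_P;\Z_2)-1$ copies of $\Z_2$, and a class of rank four contributes one. So $H_4(W;\Z)=\Z_2^y$, and listing the classes of involutions gives the following values.

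\begin{center}
\begin{tabular}{|l|l|}
\hline
$W$ & $y$\\
\hline
$\ty A_n$, $n=1,\dots,6$; $n\geq7$ & $0,0,1,1,2,2$; $3$\\
$\ty B_n$, $n=2,\dots,7$; $n\geq8$ & $2,5,9,12,14,15$; $16$\\
$\ty D_n$, $n=4,\dots,8$; $n\geq9$ & $6,5,8,7,9$; $8$\\
$\ty I_2(m)$, $m$ odd; $m$ even & $0$; $2$\\
$\ty F_4$, $\ty H_3$, $\ty H_4$ & $7,2,2$\\
$\ty E_6$, $\ty E_7$, $\ty E_8$ & $3,5,4$\\
\hline
\end{tabular}
\end{center}

\end{document}
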